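\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Symmetrisers and a zero--one law for strictly hyperbolic systems and equations in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which strictly hyperbolic systems and higher order equations can be solved in non-smooth media. The coefficients are analytic functions of finitely many material parameters, the parameters vary in space, the space dimension is at least two, and the propagation speeds do not degenerate. Exactly one of two cases occurs. In the first, the operators have, up to a triangular decomposition, a special kind of symmetriser which is common to all materials. The Cauchy problem is then well-posed in every uniformly continuous medium and in every medium with small jumps, and the Colombeau solution is associated with the distributional one. In the second, there are a time-independent medium, H\"older continuous of every order less than one, and a smooth source for which no distributional solution exists and no regularisation by convolution converges. For scalar equations the first case consists precisely of the monotone pencils, and all bounded measurable media are then admissible.\\

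AMS 2020 MSC: 35L45, 35L30, 35R05; 46F30.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the regularity which a medium must have in order that waves can propagate in it. A linear model of wave propagation assigns a hyperbolic polynomial $P(q;\tau,\xi)$, scalar or matrix valued, to each value $q$ of the material parameters. A medium is a function $q=p(x)$, and the equation to be solved is $P(p(x);D_t,D_x)u=f$. For the system of acoustics, bounded measurable density and sound speed are enough. The general theory of strictly hyperbolic systems, in contrast, requires almost one derivative of the coefficients. It is natural to ask which models behave like acoustics, and which regularity thresholds lie between these two extremes.

The same question is central to the theory of generalised solutions. Garetto and Oberguggenberger \cite{GO} solved strictly hyperbolic systems and equations with very singular coefficients in a Colombeau algebra. Their second aim was to relate the generalised solution to a classical one, and they achieved this for acoustics and for the one-dimensional wave equation. Their theory does not say for which other models the generalised solution has a distributional limit.

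We answer both questions for analytic families with non-degenerate speeds in dimension $n\ge2$. The answer is an algebraic condition, and we call the families which satisfy it \emph{of acoustic type}. For a system $D_t-A(q,D_x)$ without stationary modes or triangular structure, the condition is that
\[
L(\xi)A(q,\xi)>0,\qquad A(q,\xi)-A(q',\xi)=\big(N(q)-N(q')\big)L(\xi)
\]
for some Hermitian matrices $L(\xi)$, independent of the material, and $N(q)$, independent of the frequency. A scalar family is of acoustic type if it lies on a line along which all propagation speeds are non-decreasing. Our main result, Theorem \ref{main}, is a zero--one law. A family of acoustic type is well-posed in all uniformly continuous media and across small jumps. Any other family fails to have distributional solutions in some medium which is H\"older continuous of every order $\alpha<1$. Thus the critical H\"older exponent of a model is always $0$ or $1$. For example, of the two equations
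\[
u_{tt}=u_{x_1x_1}+p(x)u_{x_2x_2}+f,\qquad u_{tt}=p(x)u_{x_1x_1}+p(x)^2u_{x_2x_2}+f,
\]
the first is well-posed for every measurable $p$ between positive bounds, while no H\"older exponent $\alpha<1$ is sufficient for the second.

Let us place this among earlier results. For coefficients depending on time, the log-Lipschitz threshold was found by Colombini, De Giorgi and Spagnolo \cite{CDS}. It was extended to wave equations with coefficients depending on time and space in \cite{CL,CM}, and to microlocally symmetrisable systems in \cite{CDFM}. The counterexamples of \cite{CDS,CL} rest on oscillations in time. The example of Hurd and Sattinger \cite{HS} uses a speed which changes sign, and that of M\'etivier \cite{M} uses eigenvalues of variable multiplicity. None of these mechanisms is available here. On the positive side, systems $A(q,\xi)=N(q)L(\xi)$ with $N>0$ and $L$ Hermitian have long been known to be well-posed in bounded measurable media \cite{W}; see also \cite{BSS}. Theorem \ref{main} enlarges this class and shows that the enlarged class is the only one. The classical necessary condition of Ivri\u\i\ and Petkov \cite{IP}, see also \cite{M}, yields a symmetriser for each material separately and is automatic for the systems considered here. Generalised and very weak solutions \cite{GO,GR} exist for much rougher coefficients, but their consistency theorems presuppose a classical solution. We are not aware of an earlier necessary and sufficient condition for solvability in rough media.

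The main work is to construct the symmetriser from the mere existence of solutions. A fine ripple in the medium couples prescribed plane waves by Bragg scattering. If no ripple produces growth, the couplings satisfy an analogue of Kolmogorov's cycle criterion for reversible Markov chains \cite{Ko}, and this gives a symmetriser for each generic material. A second, slower modulation of the medium then acts as an amplifier unless these symmetrisers agree. The technical tools are classical: multiphase expansions as in \cite{HMR}, Lax's use of growing asymptotic solutions \cite{La}, and the accumulation of oscillations at a point as in \cite{CDS}. The positivity used for scalar equations is related to Leray's separating operator \cite{Le}.

The paper is organised as follows. Section 1 fixes the setting. In Section 2 we define families of acoustic type and state the main theorem. Section 3 proves well-posedness for these families. Unstable media are built in Section 4, and in Section 5 they are used to prove that the condition is necessary. Section 6 contains the consequences for Colombeau solutions and some examples. The asymptotic expansion needed in Section 4 is carried out in the Appendix.

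\section{Basic notions}

Throughout, $n\ge2$, $D=-i\p$, and $\Omega\subset\R^d$ is open and convex. For $e\in\C^d$ we write $\p_e=\sum e_k\p/\p q_k$. The scalar product and the norm of $L^2(\R^n)$ are $(\cdot,\cdot)$ and $\|\cdot\|$.

\subsection{Families and media}

A \emph{family} is a symbol $P(q;\tau,\xi)$, real-analytic in $q\in\Omega$, of one of the following two kinds.
\begin{itemize}
\item[(S)] \emph{Systems}, of order $m=1$. Here $P=\tau I-A(q,\xi)$, where $A(q,\xi)=\sum_{k=1}^nA_k(q)\xi_k$ is a complex square matrix. For $\xi\ne0$ it is diagonalisable with real eigenvalues, and the nonzero eigenvalues are simple. Its kernel $E_0(\xi)$, which may be trivial, is independent of $q$ and has constant dimension.
\item[(E)] \emph{Equations}, of order $m$. Here $P=\tau^m+\cdots$ is a scalar homogeneous polynomial of degree $m$. For $\xi\neq0$ its roots in $\tau$ are real, simple and nonzero.
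\end{itemize}
Thus all strictly hyperbolic families with non-vanishing speeds are included. The kernel is allowed in (S) in order to cover acoustics in every dimension.

A \emph{medium} is a measurable function $p$ from $\R^n$ into a compact subset of $\Omega$. We set $P_p=P(p(x);D_t,D_x)$, with the coefficients on the left of the derivatives.

In case (E) let $X=H^m(\R^n)$. In case (S) let $Q_0(\xi)$ be the orthogonal projection onto $E_0(\xi)$ and
\[
X=\{u\in L^2:A(q,D)u\in L^2\}=\{u\in L^2:(I-Q_0(D))u\in H^1\},
\]
with the graph norm. This space does not depend on $q$. Choose a basis $A(q_i,\cdot)$ of the linear span of the family and write $A(q,\xi)=\sum b_i(q)A(q_i,\xi)$. Then $A(p,D)u=\sum b_i(p)A(q_i,D)u$ belongs to $L^2$ for every $u\in X$ and every medium $p$. For a Hilbert space $Y$, let $\D'_+(Y)$ be the space of $Y$-valued distributions on $\R$ supported in $t\ge0$. In both cases $P_p$ maps $\D'_+(X)$ into $\D'_+(L^2)$.

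\subsection{Smooth media and generalised solutions}\label{smooth}

Let $\K\subset\Omega$ be compact and convex. We use two classical facts on hyperbolic operators with smooth coefficients and constant multiplicities; see \cite[Chapter 2]{BS}, \cite[Section 23.2]{H} and \cite{JMR}.
\begin{itemize}
\item[-] If $p$ takes values in $\K$ and has bounded derivatives of all orders, the Cauchy problem for $P_p$ is well-posed in the scale of Sobolev spaces.
\item[-] There is a speed $c_\K$, depending only on $\K$, with the following property. Let $p$ be smooth in $B(x_0,a)$ with values in $\K$. If a distribution $u$ solves $P_pu=0$ in $(-t_1,t_1)\times B(x_0,a)$ and vanishes for $t<0$, then it vanishes where $|x-x_0|<a-c_\K t$.
\end{itemize}
A medium is regularised by $p_\eps=p*\varphi_\eps$, where $\varphi_\eps(x)=\omega_\eps^n\varphi(\omega_\eps x)$, $0\le\varphi\in C_c^\infty$, $\int\varphi=1$, and $\omega_\eps\to\infty$ as $\eps\to0$. Suppose that $P$ is strictly hyperbolic and that $\omega_\eps=O(\log^a(1/\eps))$ for all $a>0$. By \cite[Theorems 3.1 and 4.2]{GO}, the Cauchy problem for $(P_{p_\eps})_\eps$ then has a unique solution in $\mathcal G_{2,2}((-T,T)\times\R^n)$, the Colombeau algebra based on $H^\infty$. It is represented by the net $(u_\eps)_\eps$ of classical solutions. It is \emph{associated} with a distribution $u$ if $u_\eps\to u$ in $\D'$. Unless we speak of $\mathcal G_{2,2}$, the scale $\omega_\eps$ is arbitrary.

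\subsection{The slowness surface}

Since $\Omega\times S^{n-1}$ is connected, the number of positive roots $\lambda_1(q,\xi)<\lambda_2(q,\xi)<\cdots$ of $\det P$ is constant, and these roots are analytic for $\xi\ne0$. The \emph{slowness surface}
\[
\Sigma(q)=\{\zeta\in\R^n:\det P(q;1,\zeta)=0\}
\]
is the disjoint union of the \emph{sheets} $\Sigma_k(q)=\{\lambda_k(q,\cdot)=1\}$. Each sheet is an analytic radial graph over $S^{n-1}$, hence compact and connected.

For $\zeta\in\Sigma(q)$ choose a unit column vector $r(\zeta)$ and a row vector $l(\zeta)$ such that, at $(q;1,\zeta)$,
\[
Pr=0,\qquad lP=0,\qquad l\,\p_\tau P\,r=1 .
\]
Locally this can be done analytically in $(q,\zeta)$. In case (E) we take $r=1$. The \emph{coupling} from $\zeta$ to $\zeta'$ is the vector $K(\zeta',\zeta)\in\C^d$ defined by
\begin{equation}\label{coupling}
K_e(\zeta',\zeta):=e\cdot K(\zeta',\zeta)=-l(\zeta')\,\p_eP(q;1,\zeta)\,r(\zeta),\qquad e\in\C^d .
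\end{equation}
Its length does not depend on the choice of $r$. Neither do products of couplings along closed chains of points.

We call $\zeta_1,\dots,\zeta_\kappa\in\Sigma(q)$ \emph{non-resonant} if $\sum\nu_a\zeta_a\notin\Sigma(q)$ whenever $\nu\in\Z^\kappa$, $\sum\nu_a=1$, and $\nu$ is not a standard basis vector. Non-resonant points are distinct.

\begin{lemma}\label{nonres}
The non-resonant tuples are dense in $\Sigma(q)^\kappa$.
\end{lemma}
\begin{proof}
Fix $\nu$ as above and a product of $\kappa$ sheets. At least two entries of $\nu$ are nonzero. Every direction is normal to a given sheet at some point, so the two corresponding points can be chosen with different tangent planes. There the map $(\zeta_a)\mapsto\sum\nu_a\zeta_a$ is a submersion. Hence the analytic function $\det P(q;1,\sum\nu_a\zeta_a)$ does not vanish identically, and its zero set is nowhere dense. Baire's theorem concludes the proof.
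\end{proof}

\section{Families of acoustic type}

For systems we have to allow a triangular structure. A \emph{decomposition} consists of mutually orthogonal Hermitian projections $Q_0(\xi),\dots,Q_J(\xi)$ with sum $I$, where $Q_0$ is as above. They are required to be continuous for $\xi\ne0$ and to depend only on the line $\R\xi$. We write $F_j(\xi)$ for the range of $Q_j(\xi)$ and set $E_j=F_0\oplus\dots\oplus F_j$. Finally, $\pi_j$ is the orthogonal projection onto the span of all the spaces $F_j(\xi)$, $\xi\neq0$.

\begin{definition}\label{defS}
A family of systems is \emph{of acoustic type} if there is a decomposition with the following properties.
\begin{itemize}
\item[(i)] For all $j$, all $q,q'\in\Omega$ and all $\xi,\xi'\neq0$,
\[
A(q,\xi)E_j(\xi)\subset E_j(\xi),\qquad \big(A(q,\xi)-A(q',\xi)\big)E_j(\xi)\subset E_j(\xi').
\]
\item[(ii)] For each $j\ge1$ there are Hermitian matrices $L_j(\xi)=Q_jL_jQ_j$, measurable and homogeneous of degree one, and Hermitian matrices $N_j(q)$, continuous in $q$, such that for almost all $\xi$ and all $q,q'$
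\begin{gather}
L_j(\xi)A(q,\xi)Q_j(\xi)\ \text{ is Hermitian and positive definite on }F_j(\xi),\label{pos}\\
\pi_j\big(A(q,\xi)-A(q',\xi)\big)Q_j(\xi)=\big(N_j(q)-N_j(q')\big)L_j(\xi).\label{fact}
\end{gather}
\end{itemize}
\end{definition}

If $Q_0=0$ and $J=1$, this is the condition given in the Introduction. In that case $L(\xi)A(q,\xi)^{-1}$ is positive definite and symmetrises $A(q,\xi)$, and the symmetrised symbol $L(\xi)$ is the same for all materials. No bound on $L_j$ is assumed.

\begin{definition}\label{defE}
A family of equations is \emph{of acoustic type}, or a \emph{monotone pencil}, if
\[
P(q;\tau,\xi)=P_0(\tau,\xi)-b(q)B(\tau,\xi),
\]
where $b$ is real and continuous, $B$ is a real homogeneous polynomial of degree $m$ without the term $\tau^m$, and
\begin{equation}\label{mono}
\frac{B(\tau,\xi)}{\tau\,\p_\tau P(q;\tau,\xi)}\ge0\qquad\text{whenever }P(q;\tau,\xi)=0,\ \xi\neq0 .
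\end{equation}
In this case we put $J=1$ and $N_1=b$.
\end{definition}

\begin{remark}\label{sign}
Condition \eqref{mono} says that the moduli of all roots are non-decreasing in $b$. If it holds for one $q$, it holds for all $q$. Indeed, if $B$ vanishes at the $i$-th root for one $q$, this number is a root for every $q$, and it remains the $i$-th root because the roots are simple. Otherwise the quotient never vanishes at the $i$-th root and keeps its sign.
\end{remark}

\begin{theorem}\label{main}
For a family of systems or of equations, the following are equivalent.
\begin{itemize}
\item[(a)] The family is of acoustic type.
\item[(b)] For every compact convex $\K\subset\Omega$ there is $\delta>0$ with the following property. Let $p$ be a medium with values in $\K$ such that, for some $\delta'>0$,
\begin{equation}\label{jump}
|p(x)-p(x')|\le\delta\qquad\text{whenever }|x-x'|\le\delta' .
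\end{equation}
Then for every $f\in\D'_+(L^2)$ the equation $P_pu=f$ has exactly one solution $u\in\D'_+(X)$. It is the limit in $\D'_+(X)$ of the solutions of $P_{p_\eps}u_\eps=f$. For every $T>0$ there is $M$ such that, for all $k\ge0$ and all $f\in\D_+'(L^2)$ which are smooth in $t$,
\begin{equation}\label{energy}
\|u\|_{H^k((0,T);X)}\le C_k\|f\|_{H^{k+M}((0,T);L^2)} .
\end{equation}
\item[(c)] Let $p\in\bigcap_{\alpha<1}C^\alpha(\R^n)$ be any medium which is smooth for $x\ne0$ and constant for large $x$, and let $f\in C_c^\infty(\R^{1+n})$ vanish for $t\le0$. Then there is a distribution $u$ in some neighbourhood of the origin of $\R^{1+n}$ which vanishes for $t<0$ and solves $P_pu=f$ where $x\ne0$.
\end{itemize}
If (a) holds and there is $q_0\in\Omega$ with $N_j(q)\ge N_j(q_0)$ for all $q\in\K$ and all $j$, then \eqref{jump} can be omitted. For equations this is always the case.
\end{theorem}

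Condition (c) involves no product of a distribution with a non-smooth function. Its failure therefore excludes distributional solutions under any local interpretation of such products. Every uniformly continuous medium satisfies \eqref{jump}, so (b) implies (c). We prove that (a) implies (b), together with the last assertion, in Section \ref{suff}. That (c) implies (a) is proved in Section \ref{nec}.

\section{The Cauchy problem for a family of acoustic type}\label{suff}

\subsection{Resolvent estimates}

In this subsection $\gamma:=-\Im\tau\ge1$.

\begin{lemma}\label{feedback}
Let $G$ be the Fourier multiplier with symbol $W^*H(\tau-H)^{-1}W$, where $H(\xi)$ is Hermitian and $|W(\xi)|^2\le1/c$. Let $N(x)$ be bounded and Hermitian with $N\ge-c/4$. If $w,w_0\in L^2$ and $w=w_0+GNw$, then $\|w\|\le C|\tau|\,\|w_0\|$, where $C$ depends only on $c$ and $\|N\|_\infty$.
\end{lemma}
\begin{proof}
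For real $\mu$ we have $|\mu/(\tau-\mu)|\le1+|\tau|$ and
\[
\Im\frac{\tau\mu}{\tau-\mu}=\frac{\gamma\mu^2}{|\tau-\mu|^2}.
\]
Hence $G$ is bounded and $\Im(\tau Gg,g)\ge c\gamma\|Gg\|^2$ for $g\in L^2$. Take the scalar product of the equation with $g=Nw$, multiply by $\tau$ and take imaginary parts. Since $(w,Nw)$ is real and $Gg=w-w_0$, we get
\[
\gamma(Nw,w)+c\gamma\|w-w_0\|^2\le|\tau|\,\|w_0\|\,\|Nw\| .
\]
The left-hand side is at least $c\gamma(\frac14\|w\|^2-\|w_0\|^2)$, and the assertion follows.
\end{proof}

\begin{proposition}\label{resolvent}
Let $P$ be of acoustic type and $\K\subset\Omega$ compact. There are $c,C,M>0$ with the following property. If $q_0\in\K$ and the medium $p$ takes values in $\K$ and satisfies
\begin{equation}\label{lower}
N_j(p(x))-N_j(q_0)\ge-c/4\qquad\text{for all }x\text{ and }j,
\end{equation}
then $P(p;\tau,D):X\to L^2$ is invertible for $\Im\tau\le-1$, and its inverse has norm at most $C|\tau|^M$.
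\end{proposition}
\begin{proof}
We first estimate $u\in X$ in terms of $f=P(p;\tau,D)u$. All constants will be uniform in $q_0\in\K$.

\emph{Equations.} Put $N=b(p)-b(q_0)$ and $w=B(\tau,D)u$. Then $u=P(q_0;\tau,D)^{-1}(f+Nw)$. Hence $w=Gf+GNw$, where by partial fractions
\[
G=\frac{B(\tau,\xi)}{P(q_0;\tau,\xi)}=\sum_{i=1}^m\frac{\rho_i\mu_i}{\tau-\mu_i}.
\]
Here $\mu_i(\xi)$ are the roots and $\rho_i(\xi)\ge0$ are the quotients \eqref{mono}, which are bounded. Lemma \ref{feedback} applies with $H=\operatorname{diag}(\mu_i)$ and the column $W=(\sqrt{\rho_i})$. Since $|\mu_i|\ge|\xi|/C$, the operator $P(q_0;\tau,D)^{-1}:L^2\to H^m$ has norm $O(|\tau|^m)$. Thus $\|u\|_X\le C|\tau|^{m+2}\|f\|$.

\emph{Systems.} Let $u_j=Q_j(D)u$. By Definition \ref{defS}(i), the function $(A(p,D)-A(q_0,D))u_j$ takes its values in the fixed space $\bigcap_{\xi'}E_j(\xi')$. Therefore $Q_i(D)A(p,D)u_j=0$ for $i>j$, and
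\[
\tau u_j-Q_j(D)A(p,D)u_j=f_j:=Q_j(D)\Big(f+\sum_{i>j}A(p,D)u_i\Big).
\]
For $j=0$ this reads $\tau u_0=f_0$.

Fix $j\ge1$. Let $\pi$ be the orthogonal projection onto the sum of the ranges of the matrices $N_j(q)-N_j(q')$. A finite sum of squares of these matrices is invertible on the range of $\pi$. So \eqref{fact} shows that $\Theta:=\pi L_j$ satisfies $|\Theta(\xi)|\le C|\xi|$. Let $a(\xi)$ be the restriction of $Q_jA(q_0,\xi)$ to $F_j(\xi)$. It is invertible, with $|a^{-1}|\le C/|\xi|$, and $(1+|\xi|)|(\tau-a)^{-1}|\le C|\tau|$ since its eigenvalues are real and simple. Put $N=N_j(p)-N_j(q_0)$ and $w=\Theta(D)u_j$. By \eqref{fact} and $Q_j=Q_j\pi_j$,
\[
u_j=(\tau-a(D))^{-1}\big(f_j+Q_j(D)Nw\big).
\]
Hence $w=w_0+GNw$, with $w_0=\Theta(\tau-a)^{-1}f_j$ and $G=\Theta(\tau-a)^{-1}Q_j\pi$.

By \eqref{pos}, $S=L_ja^{-1}=(a^{-1})^*(L_ja)a^{-1}$ is positive definite on $F_j$. The matrix $H=S^{1/2}aS^{-1/2}=S^{-1/2}L_jS^{-1/2}$ is Hermitian, and $G=W^*H(\tau-H)^{-1}W$ with $W=S^{1/2}Q_j\pi$. Although $S$ may be unbounded, $W^*W=\Theta a^{-1}Q_j\pi$ is bounded. Lemma \ref{feedback} gives $\|u_j\|_{H^1}\le C|\tau|^3\|f_j\|$. Descending induction on $j$ yields $\|u\|_X\le C|\tau|^{3J}\|f\|$.

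In both cases the same estimate holds for $P(q_0)+\theta(P(p)-P(q_0))$, $0\le\theta\le1$, because $N$ is merely replaced by $\theta N$. This operator is invertible for $\theta=0$. By the method of continuity it is invertible for $\theta=1$.
\end{proof}

\subsection{Uniform estimates and passage to the limit}

\begin{proposition}\label{wp}
Let $P$ be of acoustic type. Then statement (b) and the last assertion of Theorem \ref{main} hold. The convergence in (b) remains valid for right-hand sides $f_\eps\in\D_+'(L^2)$ such that, for some $k$, the $k$-fold time primitive of $f_\eps-f$ tends to zero in $L^2_{\rm loc}(\R;L^2)$.
\end{proposition}
\begin{proof}
Suppose first that \eqref{lower} holds. The inverse in Proposition \ref{resolvent} is holomorphic for $\Im\tau<-1$. For $f\in C_c^\infty(\R;L^2)$ supported in $t\ge0$, put
\[
u(t)=\frac1{2\pi}\int_{\Im\tau=-2}e^{i\tau t}P(p;\tau,D)^{-1}\widehat f(\tau)\,d\tau .
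\]
Moving the line of integration downwards shows that $u=0$ for $t<0$. Plancherel's theorem gives
\begin{equation}\label{global}
\|e^{-2t}u\|_{H^k(\R;X)}\le C_k\|f\|_{H^{k+M}(\R;L^2)} .
\end{equation}

Next choose $\delta$ so that $|N_j(q)-N_j(q')|\le c/4$ for $q,q'\in\K$ with $|q-q'|\le\delta$. Let $p$ be a smooth medium with bounded derivatives which takes values in $\K$ and satisfies \eqref{jump}. We claim that \eqref{energy} holds with constants that depend on $p$ only through $\K$ and $\delta'$.

Take a partition of unity $(\chi_i)$ subordinate to balls $B(x_i,\delta'/4)$ centred on a lattice. Cutting off $p-p(x_i)$, we obtain smooth media $p^i$ with values in $\K$ which equal $p$ on $B(x_i,\delta'/2)$ and stay within $\delta$ of $p(x_i)$. The solution $u^i$ of $P_{p^i}u^i=\chi_if$ satisfies \eqref{global}. Fix $t_0>0$ with $3c_\K t_0<\delta'/4$. For $t\le3t_0$ the function $u^i$ is supported in $B(x_i,\delta'/2)$, so $u=\sum u^i$ solves $P_pu=f$ there. The balls have bounded overlap and the norm of $X$ is local, whence
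\[
\|u\|_{H^k((0,3t_0);X)}\le C_k\|f\|_{H^{k+M}(\R;L^2)} .
\]
Let $\vartheta(t)$ equal $1$ for $t\le t_0$ and $0$ for $t\ge2t_0$. Then $(1-\vartheta)u$ solves the equation with right-hand side $(1-\vartheta)f-[P_p,\vartheta]u$. This vanishes for $t\le t_0$, and its norm in $H^k(\R;L^2)$ is bounded by that of $f$ in $H^{k+M+m}(\R;L^2)$. Repeating the argument finitely many times we reach $T$, with a larger $M$. By causality, the norm of $f$ may be taken over $(0,T)$. This proves the claim.

Now let $p$ be any medium as in (b). The media $p_\eps$ take values in $\K$, satisfy \eqref{jump}, and converge to $p$ almost everywhere. So \eqref{energy} holds for them uniformly in $\eps$. In the situation of the last assertion of Theorem \ref{main}, we add $q_0$ to $\K$ and draw the same conclusion directly from \eqref{global}. For equations one can take for $q_0$ a minimum point of $b$ on $\K$.

The equation commutes with differentiation and integration in $t$. On $(-\infty,T)$, a sufficiently high primitive of an element of $\D'_+(Y)$ has any prescribed finite regularity in $t$. We may thus assume that the data and solutions in question have as many time derivatives as we need, and that $f_\eps\to f$ with these derivatives. Then $(u_\eps)$ is bounded in $H^{M+m}((0,T);X)$. The coefficients converge boundedly almost everywhere, so any weak limit solves $P_pu=f$. If $u$ is any solution in this space which vanishes for $t<0$, then
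\[
P_{p_\eps}(u_\eps-u)=f_\eps-f+(P_p-P_{p_\eps})u\longrightarrow0\qquad\text{in }H^M((0,T);L^2)
\]
by dominated convergence. The uniform estimate gives $u_\eps\to u$ in $L^2((0,T);X)$. This proves convergence and uniqueness, and \eqref{energy} passes to the limit.
\end{proof}

\section{Unstable media}\label{unstable}

\subsection{Coupled waves in a medium with two scales}\label{twoscale}

Let $P$ be any family. Fix $q_0\in\Omega$, non-resonant points $\zeta_1,\dots,\zeta_\kappa\in\Sigma(q_0)$, a direction $e\in\R^d$, and a vector $\eta\in\R^n$ transversal to $\Sigma(q_0)$ at these points. For small $\theta$ the implicit function theorem gives points
\[
\zeta_a(\theta)=\zeta_a+\beta_a(\theta)\eta\in\Sigma(q_0+\theta e),\qquad\beta_a(0)=0 .
\]
Let $r_a(\theta)$ be obtained by projecting $r(\zeta_a)$ orthogonally onto the kernel of $P(q_0+\theta e;1,\zeta_a(\theta))$ and normalising. Let $l_a(\theta)$ be the corresponding row vectors, and $K^{ab}_\phi(\theta)$ the couplings $K_\phi(\zeta_a(\theta),\zeta_b(\theta))$. We write $P_\eta=\eta\cdot\nabla_\xi P$, denote $d/d\theta$ by a dot, and set
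\[
v_a=-l_aP_\eta r_a,\qquad \Gamma_a=l_aP_\eta\dot r_a+\tfrac12\dot\beta_a\,l_aP_{\eta\eta}r_a .
\]
If $\zeta_a$ lies on $\Sigma_k$, then $v_a=\eta\cdot\nabla_\xi\lambda_k$. So $v_a$ is real and nonzero.

Let $\psi$ and $\phi_{ab}=\overline{\phi_{ba}}$, $a\ne b$, be smooth $2\pi$-periodic functions of $y=\eta\cdot x$ with values in $\R$ and $\C^d$, respectively. For small $\sigma$ and $h$ define
\begin{gather*}
\Phi_a(x)=\zeta_a\cdot x+\int_0^y\beta_a(\sigma\psi(y'))\,dy',\\
p_{\sigma,h}(x)=q_0+\sigma\psi(y)e+h\sum_{a\ne b}\phi_{ab}(y)e^{i(\Phi_a-\Phi_b)/h}.
\end{gather*}
The amplitudes of the waves $r_ae^{i\Phi_a/h}$ in this medium are governed by the operator
\begin{equation}\label{T}
(T_\sigma U)_a=v_aD_yU_a+i\sigma\psi'\,\Gamma_aU_a+\sum_{b\neq a}K^{ab}_{\phi_{ab}}U_b
\end{equation}
on $2\pi$-periodic functions. Here and below the coefficients are evaluated at $\theta=\sigma\psi(y)$. The operator $T_\sigma$ has domain $H^1$ and compact resolvent. An algebraically simple eigenvalue $z_0$ of $T_0$ therefore continues to an eigenvalue $z_\sigma$ of $T_\sigma$, with an eigenfunction $U_\sigma$, both smooth in $\sigma$ \cite[Chapter VII]{Ka}.

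We shall also use the \emph{homogeneous case}, in which $\psi=0$ and the $\phi_{ab}$ are constant. In this case we let $T_\sigma$ act on constant vectors only. It is then the matrix with zero diagonal and entries $K_{\phi_{ab}}(\zeta_a,\zeta_b)$, and $z_\sigma=z_0$.

\begin{lemma}\label{wkb}
Let $z_0$ be an algebraically simple eigenvalue of $T_0$ and let $M\ge1$. For all sufficiently small $\sigma,h>0$ there are $z=z_\sigma+O(h)$ and a smooth function
\[
w=\sum_aU_{\sigma,a}(y)\,r_a\,e^{i\Phi_a/h}+O(h)
\]
such that, for every multi-index $\alpha$,
\[
(hD)^\alpha w=O(1),\qquad (hD)^\alpha P(p_{\sigma,h};1+hz,hD)w=O(h^M).
\]
All bounds are uniform in $x\in\R^n$ and $\sigma$.
\end{lemma}

The proof is given in the Appendix. The gradients of $\Phi_a-\Phi_b$, $a\ne b$, stay away from zero. Integration by parts gives $\int\chi|w|^2=\int\chi|U_\sigma|^2+O(h)$ for every test function $\chi$. Consequently there is a fixed ball on which the maximum of $|w|$ is bounded below, uniformly for small $\sigma$ and $h$.

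\subsection{Non-existence of distributional solutions}

\begin{proposition}\label{nonexist}
Let $z_0$ be an algebraically simple eigenvalue of $T_0$. If $\Im z_\sigma\le-c\sigma$ for some $c>0$ and all small $\sigma>0$, then statement (c) of Theorem \ref{main} is false.
\end{proposition}
\begin{proof}
Choose disjoint closed balls $B_j$, $j\ge1$, with centres $x_j$, which do not contain the origin and shrink to it. Let $\chi_j\in C_c^\infty(B_j)$ equal $1$ on the concentric ball $\frac12B_j$. Let $\vartheta$ be smooth, with $\vartheta(t)=0$ for $t\le0$ and $\vartheta(t)=1$ for $t\ge1$.

For the moment $j$ is fixed and $\sigma\to0$. Constants may depend on $j$. Put
\[
h=\sigma^{j+1},\qquad R=\sigma^{1+\frac1{2j}},\qquad \Lambda=\frac1{hR}\le h^{-2},\qquad k=4j+m+2n+3 .
\]
Apply Lemma \ref{wkb} with $M=2k$ and rescale:
\[
p_j(x)=p_{\sigma,h}\Big(\frac{x-x_j}R\Big),\qquad w_j(x)=w\Big(\frac{x-x_j}R\Big),\qquad\tau_j=\Lambda(1+hz).
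\]
For $\alpha_j=j/(j+1)$ we have
\begin{equation}\label{holder}
\|\chi_j(p_j-q_0)\|_{C^{\alpha_j}}\le C(\sigma R^{-\alpha_j}+h\Lambda^{\alpha_j})=2C\sigma^{\frac1{2j+2}}\longrightarrow0 .
\end{equation}
Since $h=o(\sigma)$, the growth rate $\gamma_j=-\Im\tau_j=-\Im z/R$ satisfies $\frac c2\sigma^{-1/(2j)}\le\gamma_j\le\Lambda$. As $\Lambda$ is a power of $1/\sigma$, it follows that
\begin{equation}\label{time}
t_j:=k\gamma_j^{-1}\log\Lambda\longrightarrow0 .
\end{equation}
Define
\[
u_j=\Lambda^{-2j-m}\vartheta(\gamma_jt)e^{i\tau_jt}w_j(x),\qquad f_j=\chi_j(x)\big(1-\vartheta(\gamma_j(t-t_j))\big)P_{p_j}u_j .
\]
Each derivative costs at most a factor $C\Lambda$. For $t\le1/\gamma_j$ the exponential is bounded, so the $C^j$-norm of $f_j$ is $O(\Lambda^{-j})$ there. For $1/\gamma_j\le t\le t_j+1/\gamma_j$ the exponential is $O(\Lambda^k)$, and Lemma \ref{wkb} supplies a factor $h^{2k}\le\Lambda^{-k}$. Hence
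\begin{equation}\label{source}
\|f_j\|_{C^j}=O(\Lambda^{-j})\longrightarrow0 .
\end{equation}
By the observation following Lemma \ref{wkb}, $|u_j|\ge\Lambda^{k-2j-m}/C$ at a point $(t_j-1/\gamma_j,x_j')$ with $|x_j'-x_j|\le CR$. Near this point $|\nabla_{t,x} u_j|\le C\Lambda^{k-2j-m+1}$. Let $\varphi_j\ge0$ be a standard bump function of height one and width $\Lambda^{-2}$ centred there. Then $\|\varphi_j\|_{C^j}\le C\Lambda^{2j}$ and
\begin{equation}\label{order}
\frac{|\langle u_j,\varphi_j\rangle|}{\|\varphi_j\|_{C^j}}\ge\frac1C\,\Lambda^{k-2j-m-2(n+1)-2j}=\frac\Lambda C\longrightarrow\infty .
\end{equation}

Let $\K\subset\Omega$ be a closed ball about $q_0$. For each $j$ we now fix $\sigma$ so small that the following hold: $p_j$ takes values in $\K$; the norms in \eqref{holder} and \eqref{source} are at most $2^{-j}$; the quotient in \eqref{order} is at least $j$; $c_\K t_j$ is less than a quarter of the radius of $B_j$; and $\varphi_j$ is supported in $(0,t_j)\times\frac14B_j$. Then
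\[
p=q_0+\sum_j\chi_j(p_j-q_0),\qquad f=\sum_jf_j
\]
are as required in (c). Suppose that a solution $u$ as in (c) exists. For large $j$, the difference $u-u_j$ solves the homogeneous equation in $(-t_j,t_j)\times\frac12B_j$ and vanishes for $t<0$. By Subsection \ref{smooth}, $u=u_j$ near the support of $\varphi_j$. Thus $|\langle u,\varphi_j\rangle|\ge j\|\varphi_j\|_{C^j}$. Since these supports shrink to the origin, $u$ is not of finite order near the origin, a contradiction.
\end{proof}

\section{Construction of the symmetriser}\label{nec}

\subsection{Two necessary conditions}

The first condition comes from the ripple alone.

\begin{lemma}\label{cycle}
Let $P$ satisfy (c), and let $q\in\Omega$.
\begin{itemize}
\item[(i)] For $\zeta,\zeta'\in\Sigma(q)$ and $\phi\in\C^d$ one has $K_\phi(\zeta,\zeta')K_{\bar\phi}(\zeta',\zeta)\ge0$.
\item[(ii)] For $\kappa\ge3$, $\zeta_1,\dots,\zeta_\kappa\in\Sigma(q)$, $\zeta_{\kappa+1}=\zeta_1$ and $\phi_1,\dots,\phi_\kappa\in\C^d$, the products
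\[
\Pi_+=\prod_{a=1}^\kappa K_{\phi_a}(\zeta_{a+1},\zeta_a),\qquad\Pi_-=\prod_{a=1}^\kappa K_{\bar\phi_a}(\zeta_a,\zeta_{a+1})
\]
are complex conjugates of each other.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{nonres} and continuity we may assume that the points are non-resonant. In the homogeneous case the matrix $T_0$ has no simple non-real eigenvalue. Otherwise Proposition \ref{nonexist} would apply, after changing the sign of all $\phi_{ab}$ if necessary. For $\kappa=2$ the eigenvalues are the square roots of the product in (i), which proves (i).

For (ii), take $\phi_{a+1,a}=\phi_a$, with indices modulo $\kappa$, and let $\phi_{ab}=0$ if $a$ and $b$ are not neighbours. Replace $\phi_1$ by $e^{i\theta}\phi_1$. Expanding the determinant, we find
\[
\det(z-T_0)=\chi(z)-e^{i\theta}\Pi_+-e^{-i\theta}\Pi_-
\]
with a monic polynomial $\chi$ independent of $\theta$. We may assume that $(\Pi_+,\Pi_-)\neq(0,0)$. For all but finitely many $\theta\in[0,2\pi]$, the number $e^{i\theta}\Pi_++e^{-i\theta}\Pi_-$ is not a critical value of $\chi$. Then all eigenvalues are simple, hence real. So $\chi(0)-e^{i\theta}\Pi_+-e^{-i\theta}\Pi_-$ is real for all $\theta$, and $\Pi_-=\overline{\Pi_+}$.
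\end{proof}

If both vectors $K(\zeta,\zeta')$ and $K(\zeta',\zeta)$ are nonzero, (i) says that one is a positive multiple of the conjugate of the other. Indeed, two linearly independent functionals take the values $1$ and $-1$ at some $\phi$.

The second condition uses both scales. We call $(\zeta_1,\zeta_2)\in\Sigma(q_0)^2$ an \emph{admissible pair} if the points are non-resonant and the normals to $\Sigma(q_0)$ at them are not parallel. The latter condition holds on an open dense set, by analyticity, so admissible pairs are dense. For such a pair we fix a transversal $\eta$ for which $v_1(0)/v_2(0)$ is irrational.

\begin{lemma}\label{tangent}
Let two families, defined near $q_0$, satisfy (c) and agree to first order in $q$ at $q_0$. Let $(\zeta_1,\zeta_2)$ be an admissible pair and let $e,e'\in\R^d$, with $K_{e'}(\zeta_1,\zeta_2)K_{e'}(\zeta_2,\zeta_1)\ne0$. Then, in the notation of Subsection \ref{twoscale}, the derivative
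\begin{equation}\label{logder}
\frac d{d\theta}\log\left|\frac{K^{21}_{e'}(\theta)}{K^{12}_{e'}(\theta)}\right|
\end{equation}
at $\theta=0$ is the same for both families.
\end{lemma}
\begin{proof}
We work with one of the families and drop the index $e'$. Take $\kappa=2$ and $\phi_{12}=\phi e'$, where $\phi(y)=\delta(1+e^{iy})$. For $\delta=0$ the eigenvalue $v_1$ of $T_0$ is simple, with eigenfunction $(e^{iy},0)$, because $v_1/v_2$ is irrational. For small $\delta>0$ it continues to an algebraically simple eigenvalue $z_0$.

By Lemma \ref{cycle}(i), $K^{12}K^{21}>0$ for small $\theta$. The weights $s_1=|K^{21}|$ and $s_2=|K^{12}|$ therefore satisfy $s_1K^{12}=\overline{s_2K^{21}}$. Multiply the $a$-th component of $T_\sigma U=z_\sigma U$ by $s_a\overline{U_a}$, sum over $a$ and take imaginary parts. The coupling terms cancel, and we obtain
\begin{equation}\label{flux}
\Im z_\sigma\sum_as_a|U_a|^2=-\frac12\Big(\sum_as_av_a|U_a|^2\Big)'+\sigma\psi'\sum_ag_as_av_a|U_a|^2,
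\end{equation}
where
\[
g_a=\frac12\frac d{d\theta}\log|s_av_a|+\frac{\Re\Gamma_a}{v_a}.
\]
For $\sigma=0$, integration over a period shows that $z_0$ is real. Hence $\sum s_av_a|U_{0,a}|^2$ is constant. Integrating \eqref{flux} for $\sigma>0$, we find
\begin{equation}\label{gain}
\Im z_\sigma=C_0\,\sigma\,\big(g_1(0)-g_2(0)\big)\int_0^{2\pi}\psi'|U_{0,1}|^2dy+O(\sigma^2)
\end{equation}
with a real constant $C_0\ne0$. Neither $C_0$ nor $U_0$ depends on $\psi$.

We check that $|U_{0,1}|$ is not constant for small $\delta$. We have $z_0=v_1+O(\delta)$ and $U_{0,1}=e^{iy}+O(\delta)$, and the second component of the eigenvalue equation gives
\[
U_{0,2}=\delta K^{21}\Big(\frac{e^{iy}}{v_1-v_2}+\frac1{v_1}\Big)+O(\delta^2).
\]
The first component then yields
\[
\frac{v_1}2\big(|U_{0,1}|^2\big)'=\Im\big(\phi K^{12}U_{0,2}\overline{U_{0,1}}\big)=\delta^2K^{12}K^{21}\Big(\frac1{v_1-v_2}-\frac1{v_1}\Big)\sin y+O(\delta^3),
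\]
which does not vanish identically.

If $g_1(0)\neq g_2(0)$, one of the choices $\psi=\pm(|U_{0,1}|^2)'$ in \eqref{gain} gives $\Im z_\sigma\le-c\sigma$. By Proposition \ref{nonexist} this contradicts (c). So $g_1(0)=g_2(0)$. This identity expresses \eqref{logder} at $\theta=0$ through $v_a(0)$, $\dot v_a(0)$ and $\Gamma_a(0)$, and these depend only on the polynomials $P(q_0;\cdot)$ and $\p_eP(q_0;\cdot)$.
\end{proof}

We shall compare $P$ with its \emph{tangent family} $\widetilde P(q)=P(q_0)+\p_{q-q_0}P(q_0)$, defined on a small ball about $q_0$. Lemma \ref{cycle} will show that $\widetilde P$ is of acoustic type. By Proposition \ref{wp} it then satisfies (c), so that Lemma \ref{tangent} applies.

\subsection{Higher order equations}

\begin{proposition}\label{necE}
A family of equations which satisfies (c) is a monotone pencil.
\end{proposition}
\begin{proof}
A homogeneous polynomial of degree $m$ without the term $\tau^m$ is zero if it vanishes on $\{1\}\times\Sigma(q)$, since it then has $m$ roots for each $\xi\ne0$. All $q$-derivatives of $P$ are real polynomials of this form.

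We may assume that $\p_{e'}P\not\equiv0$ for some $e'\in\R^d$. Choose a ball $\Omega'\subset\Omega$ on which $\p_{e'}P(q)\ne0$ and such that, for each $k$, the function $\p_{e'}\lambda_k(q,\cdot)$ vanishes identically either for all $q\in\Omega'$ or for none.

Let $q_0\in\Omega'$. We have $K_e(\zeta',\zeta)=-\p_eP(1,\zeta)/\p_\tau P(1,\zeta')$. So Lemma \ref{cycle}(i) says that the real vectors $(\nabla_qP/\p_\tau P)(q_0;1,\zeta)$, $\zeta\in\Sigma(q_0)$, lie on one half-line through the origin. It follows that every $\p_eP(q_0)$ is a real multiple of $B=\pm\p_{e'}P(q_0)$, and that \eqref{mono} holds at $q_0$ for one choice of sign. By Remark \ref{sign}, the tangent family at $q_0$ is a monotone pencil.

The values of \eqref{logder} for $P$ and for $\widetilde P$ differ by
\[
\frac{\p_e\p_{e'}P}{\p_{e'}P}(q_0;1,\zeta_1)-\frac{\p_e\p_{e'}P}{\p_{e'}P}(q_0;1,\zeta_2).
\]
By Lemma \ref{tangent} and the density of admissible pairs, there is a number $c$ such that $\p_e\p_{e'}P=c\,\p_{e'}P$ on every sheet on which $\p_{e'}P$ does not vanish identically. For any other sheet, $\nabla_q\lambda_k=0$ throughout $\Omega'$. Such a sheet does not depend on $q$, and all $q$-derivatives of $P$ vanish on it. Hence $\p_e\p_{e'}P(q_0)=c\,\p_{e'}P(q_0)$ as polynomials.

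Since $e$ and $q_0\in\Omega'$ were arbitrary, the line $\R\,\p_{e'}P(q)=\R B$ does not depend on $q\in\Omega'$. It contains all first derivatives of $P$. Thus $P(q)-P(q_0)\in\R B$ on $\Omega'$, and by analyticity on $\Omega$. Remark \ref{sign} gives \eqref{mono} for all $q$.
\end{proof}

\subsection{First order systems}

\begin{proposition}\label{necS}
A family of systems which satisfies (c) is of acoustic type.
\end{proposition}
\begin{proof}
For $\xi\ne0$ and $\zeta\in\Sigma(q)\cap\R\xi$ write $\xi=\mu_\zeta\zeta$. The numbers $\mu_\zeta$ are exactly the nonzero eigenvalues of $A(q,\xi)$, with right and left eigenvectors $r(\zeta)$ and $l(\zeta)$.

\emph{Step 1: the decomposition.} Parametrise the sheets by $S^{n-1}$. For $\zeta\in\Sigma_k(q)$ and $\zeta'\in\Sigma_{k'}(q)$, the quantity $|K(\zeta',\zeta)|^2$ is then an analytic function on $\Omega\times S^{n-1}\times S^{n-1}$. Draw an arrow $k\to k'$ if it does not vanish identically; $k=k'$ is allowed. Number the strongly connected components $I_1,\dots,I_J$ of this directed graph so that an arrow starting in $I_j$ ends in some $I_i$ with $i\le j$. Put $\Sigma^j=\bigcup_{k\in I_j}\Sigma_k$.

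Let $E_j(q,\xi)$ be spanned by $E_0(\xi)$ and the vectors $r(\zeta)$ with $\zeta\in\R\xi\cap(\Sigma^1\cup\dots\cup\Sigma^j)$. It is the common kernel of the $l(\zeta)$ belonging to the other points of $\R\xi\cap\Sigma$. No arrow leaves $I_1\cup\dots\cup I_j$, and $\p_eA(q,\xi)$ vanishes on $E_0(\xi)$. Therefore
\begin{equation}\label{flag}
\p_eA(q,\xi)E_j(q,\xi)\subset E_j(q,\xi')\qquad\text{for all }\xi,\xi'\neq0 .
\end{equation}
Let $\Pi$ be the spectral projection of $A(q,\xi)$ onto $E_j(q,\xi)$. By \eqref{flag} with $\xi'=\xi$, its range is invariant under
\[
\p_e\Pi=\frac1{2\pi i}\oint(z-A)^{-1}\p_eA\,(z-A)^{-1}dz .
\]
Since $\p_e\Pi=\p_e\Pi\,\Pi+\Pi\,\p_e\Pi$, we get $(I-\Pi)\p_e\Pi=0$. So $E_j(q,\xi)=E_j(\xi)$ does not depend on $q$. The orthogonal projections $Q_j$ onto $F_j=E_j\ominus E_{j-1}$ form a decomposition, and integrating \eqref{flag} gives Definition \ref{defS}(i).

We now fix $j\ge1$ and write $Q,F,\pi$ for $Q_j,F_j,\pi_j$. For $\zeta\in\Sigma^j$ put $\hat r=Qr$ and $\hat l=lQ$. The vectors $\hat r(\zeta)$, $\zeta\in\Sigma^j\cap\R\xi$, form a basis of $F(\xi)$ consisting of eigenvectors of $QAQ$, and the $\hat l(\zeta)$ form the dual basis. Since $l(\zeta')$ vanishes on $E_{j-1}(\zeta')$, the inclusions \eqref{flag} for $j$ and $j-1$ give
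\begin{equation}\label{hat}
K_e(\zeta',\zeta)=\hat l(\zeta')\,\p_eA(q,\zeta)\,\hat r(\zeta),\qquad\zeta,\zeta'\in\Sigma^j(q).
\end{equation}

\emph{Step 2: reversibility.} Call $q$ \emph{generic} if for every arrow $k\to k'$ the coupling does not vanish identically on $\Sigma_{k'}(q)\times\Sigma_k(q)$. Generic parameters form an open dense set. For generic $q$, call $\xi\ne0$ \emph{regular} if the following holds for each $k$ and each $\zeta\in\Sigma_k(q)\cap\R\xi$: for every arrow $k\to k'$ we have $K(\cdot,\zeta)\not\equiv0$ on $\Sigma_{k'}$, and for every arrow $k'\to k$ we have $K(\zeta,\cdot)\not\equiv0$ on $\Sigma_{k'}$. The regular pairs $(q,\xi)$ form an open set. By analyticity, almost every $\xi$ is regular for a given generic $q$.

We claim that for generic $q$ there is a positive function $s$ on the regular points of $\Sigma^j(q)$ such that
\begin{equation}\label{rev}
s(\zeta)K(\zeta,\zeta')=s(\zeta')\overline{K(\zeta',\zeta)} .
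\end{equation}
If $I_j$ contains no arrow, the couplings vanish and we take $s=1$.

Suppose that $I_j$ contains an arrow. Then any two of its elements are joined by arbitrarily long directed paths in $I_j$. Hence any two regular points of $\Sigma^j$ are joined by a \emph{chain}, that is, a sequence of regular points $\zeta_a\in\Sigma^j$ with $K(\zeta_{a+1},\zeta_a)\ne0$. Indeed, along a path of length at least three, each of these inequalities excludes only a proper analytic subset of the choices of intermediate points.

If $K(\zeta',\zeta)\neq0$, we complete the step from $\zeta$ to $\zeta'$ to a closed chain. Lemma \ref{cycle}(ii) shows that $K(\zeta,\zeta')\ne0$. By Lemma \ref{cycle}(i),
\[
K(\zeta,\zeta')=\rho(\zeta',\zeta)\overline{K(\zeta',\zeta)},\qquad\rho(\zeta',\zeta)=|K(\zeta,\zeta')|/|K(\zeta',\zeta)| .
\]
By Lemma \ref{cycle}(ii) again, the product of the factors $\rho(\zeta_{a+1},\zeta_a)$ along any closed chain is $1$; a short chain may be traversed three times. Define $s(\zeta)$ as their product along a chain from a fixed base point to $\zeta$. This does not depend on the chain, and \eqref{rev} follows. The quotients $s(\zeta')/s(\zeta)$ are locally finite products of factors $\rho$. So they are analytic in $q$ and in the directions of $\zeta$ and $\zeta'$.

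\emph{Step 3: a symmetriser for each generic material.} For regular $(q,\xi)$ put
\[
L(q,\xi)=\sum_{\zeta\in\Sigma^j(q)\cap\R\xi}\mu_\zeta\,s(\zeta)\,\hat l(\zeta)^*\hat l(\zeta).
\]
This matrix is Hermitian, $L=QLQ$, and $L(q,c\xi)=cL(q,\xi)$ for real $c\neq0$. It is invertible on $F(\xi)$. Moreover, $LAQ=\sum\mu_\zeta^2s\,\hat l^*\hat l$ is positive definite on $F(\xi)$. Let $e\in\R^d$. Testing on the bases $\hat r(\zeta)$ and using \eqref{hat} and \eqref{rev}, we see that $B=\p_eA(q,\cdot)$ satisfies
\begin{equation}\label{herm}
L(q,\xi')B(\xi)Q(\xi)=Q(\xi')B(\xi')^*L(q,\xi)\qquad\text{for all regular }\xi,\xi'.
\end{equation}

For any linear symbol $B$ satisfying \eqref{herm} there is a Hermitian matrix $N[B]$, real-linear in $B$, with
\begin{equation}\label{N}
\pi B(\xi)Q(\xi)=N[B]\,L(q,\xi)\qquad\text{for all regular }\xi .
\end{equation}
To see this, note that the ranges of the matrices $L(q,\xi)$ span the range of $\pi$. Set $N[B]=0$ on $\ker\pi$ and
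\[
N[B]\sum_iL(q,\xi_i)x_i=\pi\sum_iB(\xi_i)Q(\xi_i)x_i .
\]
If the sum on the left vanishes, then by \eqref{herm} the right-hand side is annihilated by every $L(q,\xi')$, and so it vanishes too. Thus $N[B]$ is well defined, and \eqref{herm} says that it is Hermitian.

Let $q_0$ be generic, and let $\widetilde A(q)=A(q_0)+\p_{q-q_0}A(q_0)$ be the tangent family. It satisfies Definition \ref{defS}(i). By \eqref{N} it satisfies \eqref{fact} for each $j$, with $L=L(q_0,\cdot)$ and $N(q)=N[\p_{q-q_0}A(q_0)]$. Hence
\[
L\widetilde A(q)Q=LA(q_0)Q+LN(q)L
\]
is Hermitian. For $q$ in a ball about $q_0$ which does not depend on $\xi$, the block $Q\widetilde A(q)Q$ is invertible on $F$. By continuity in $q$, the matrix $L\widetilde A(q)Q$ therefore stays positive definite on $F$. The block is the product of a Hermitian and a positive definite matrix, so its eigenvalues are real. This holds for regular $\xi$, and by continuity for all $\xi$. On a smaller ball the nonzero eigenvalues of $\widetilde A$ remain simple, and its kernel is $E_0$. So $\widetilde A$ is a family of acoustic type, and it satisfies (c).

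\emph{Step 4: the symmetriser does not depend on the material.} Fix a generic $q_*$, a vector $\xi_*$ regular for $q_*$, and a ball $\Omega'$ about $q_*$ such that $(q,\xi_*)$ is regular for all $q\in\Omega'$. In this step we assume that $I_j$ contains an arrow. We normalise $s$ by
\begin{equation}\label{norm}
\operatorname{tr}L(q,\xi_*)^2=1,\qquad q\in\Omega' .
\end{equation}
Then $L$ is analytic on the set of regular pairs with $q\in\Omega'$. We show that $\p_eL=0$ there, for every $e\in\R^d$.

Let $q_0\in\Omega'$. The matrix $LAQ$ is Hermitian for all $q$, and $L\,\p_eA\,Q$ is Hermitian by \eqref{herm}. So $\p_eL\,AQ$ is Hermitian. Since $\p_eL$ is Hermitian and the $\mu_\zeta$ are distinct, it follows that $\hat r(\zeta')^*\,\p_eL\,\hat r(\zeta)=0$ for distinct $\zeta,\zeta'\in\Sigma^j\cap\R\xi$. The same is true of $L$. It remains to study the quotients
\[
c(\zeta)=\frac{r(\zeta)^*\,\p_eL(q_0,\zeta)\,r(\zeta)}{r(\zeta)^*L(q_0,\zeta)\,r(\zeta)},
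\]
which are continuous on the regular points of $\Sigma^j(q_0)$.

Let $(\zeta_1,\zeta_2)$ be an admissible pair of such points with nonzero coupling. Choose $e'\in\R^d$ with $K_{e'}(\zeta_1,\zeta_2)\ne0$. By \eqref{rev}, also $K_{e'}(\zeta_2,\zeta_1)\ne0$. Since $s=r^*Lr$, equation \eqref{rev} gives
\begin{equation}\label{ratio}
\left|\frac{K^{21}_{e'}(\theta)}{K^{12}_{e'}(\theta)}\right|=\frac{r_1^*\,L(q_0+\theta e,\zeta_1(\theta))\,r_1}{r_2^*\,L(q_0+\theta e,\zeta_2(\theta))\,r_2}.
\end{equation}
For the tangent family the same formula holds with $L=L(q_0,\cdot)$ throughout, and with the points and eigenvectors of that family. Indeed, since $L\widetilde AQ$ is Hermitian, we have $r_a^*L=(r_a^*Lr_a)\,\hat l_a$ at $\zeta_a(\theta)$. Hence
\[
(r_a^*Lr_a)\,K^{ab}_{e'}=r_a^*L(q_0,\zeta_a(\theta))\,N[\p_{e'}A(q_0)]\,L(q_0,\zeta_b(\theta))r_b ,
\]
and the right-hand side is conjugated when $a$ and $b$ are exchanged.

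The functions $\zeta_a(\theta)$ and $r_a(\theta)$ of the two families agree to first order at $\theta=0$. So the logarithmic derivatives of the two versions of \eqref{ratio} differ by $c(\zeta_1)-c(\zeta_2)$. By Lemma \ref{tangent}, $c(\zeta_1)=c(\zeta_2)$. The pairs just considered are dense in the product of any two sheets of $\Sigma^j$ joined by an arrow, and $I_j$ is connected. Hence $c(\zeta)$ is a constant $c$, and $\p_eL(q_0,\xi)=cL(q_0,\xi)$ for all regular $\xi$. The normalisation \eqref{norm} forces $c=0$.

\emph{Step 5: conclusion.} Put $L_j=L(q_*,\cdot)$. We claim that \eqref{herm} holds at $q_*$ for $B=A(q)-A(q_*)$, for every $q\in\Omega$. If $I_j$ contains no arrow, \eqref{hat} gives $Q(\xi')\p_eA(q,\xi)Q(\xi)=0$ for all $q$, so both sides vanish. Otherwise fix $\xi,\xi'$ regular for $q_*$. By Step 4, $L(q,\cdot)=L_j$ at $\xi$ and $\xi'$ for $q$ near $q_*$. Integrating \eqref{herm} in $q$ proves the claim for these $q$, and analyticity extends it to $\Omega$.

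Now \eqref{N} gives \eqref{fact}, with $N_j(q)=N[A(q)-A(q_*)]$. The matrix $L_jA(q)Q=L_jA(q_*)Q+L_jN_j(q)L_j$ is Hermitian. It is invertible on $F$ for every $q$ and positive definite for $q=q_*$. Since $\Omega$ is connected, \eqref{pos} follows.
\end{proof}

Propositions \ref{wp}, \ref{necE} and \ref{necS} complete the proof of Theorem \ref{main}.

\section{Limits of generalised solutions and examples}

\subsection{Associated distributions}

We return to the generalised solutions of \cite{GO}. Consider the Cauchy problem
\begin{equation}\label{CP}
P_pu=f,\qquad\p_t^ku|_{t=0}=g_k,\quad k=0,\dots,m-1,
\end{equation}
with $f\in L^2(\R^{1+n})$ and $g_k\in H^{m-1-k}(\R^n)$. The data are embedded in the Colombeau algebra by convolution with a mollifier, and the medium is regularised as in Subsection \ref{smooth}.

\begin{theorem}\label{colombeau}
Let $P$ be a strictly hyperbolic family and $T>0$.
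\begin{itemize}
\item[(i)] Let $P$ be of acoustic type, and let $p$ be a medium admitted by statement (b) or by the last assertion of Theorem \ref{main}. Then the solution of \eqref{CP} in $\mathcal G_{2,2}((-T,T)\times\R^n)$ has an associated distribution, which is independent of the mollifiers and of the scale.
\item[(ii)] If $P$ is not of acoustic type, there are a medium $p\in\bigcap_{\alpha<1}C^\alpha$ and $f\in C_c^\infty$ such that the solution with zero initial data has no associated distribution. For no mollifier and no scale does a sequence of regularised solutions, with $\eps\to0$, converge in $\D'$ near the origin.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The function $1_{t>0}u_\eps$ solves the regularised equation with right-hand side $1_{t>0}f_\eps+\sum_{k<m}\delta^{(k)}(t)\otimes G_{k,\eps}$. Each $G_{k,\eps}$ is a sum of coefficients times derivatives of order at most $m-1-i$ of the data $g_{i,\eps}$. So it converges in $L^2$ to a limit independent of the regularisation. By Proposition \ref{wp}, $1_{t>0}u_\eps$ converges to the unique solution in $\D'_+(X)$ of the limiting equation. The substitution $(t,x)\mapsto(-t,-x)$ preserves the family and reflects the medium, so the same applies to $1_{t<0}u_\eps$.

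(ii) Take $p$ and $f$ for which (c) fails. Since $p_\eps\to p$ in $C^\infty(\R^n\setminus0)$, a limit $u$ of regularised solutions would solve $P_pu=f$ for $x\neq0$. The smooth function $f$ is represented in the Colombeau algebra by the constant net. With this representative $u_\eps$ vanishes for $t<0$, and hence so does $u$. This contradicts the choice of $p$ and $f$.
\end{proof}

\subsection{Examples}

\subsubsection*{Acoustics}
With density $\rho$ and sound speed $c$ as parameters, the acoustic system has the symbol $A=N(\rho,c)L(\xi)$, where
\[
N=\begin{pmatrix}\rho c^2&0\\0&\rho^{-1}I\end{pmatrix},\qquad L(\xi)=-\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix}.
\]
Definition \ref{defS} holds with $J=1$. Both entries of $N$ can be made arbitrarily small, so all media are admissible, in agreement with \cite[Section 5]{GO}. Definition \ref{defS} also admits symbols such as $qL(\xi)+(v\cdot\xi)I$ with $q>|v|$, where $L$ is a Hermitian $2\times2$ Dirac symbol, $L(\xi)^2=|\xi|^2I$.

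\subsubsection*{Anisotropic wave equations}
For $P=\tau^2-\xi\cdot a(q)\xi$, Definition \ref{defE} gives the following.

\begin{corollary}
Let $a(q)$ be an analytic family of positive definite real symmetric matrices. If $a(q)=a_0+b(q)a_1$ with $a_1$ positive semidefinite, then
\[
\p_t^2u-\sum_{j,k}a_{jk}(p(x))\p_j\p_ku=f
\]
is well-posed in every medium. In all other cases there are $p\in\bigcap_{\alpha<1}C^\alpha$ and $f\in C_c^\infty$, supported in $t\ge0$, for which there is no distributional solution vanishing for $t<0$.
\end{corollary}

The second example of the Introduction, $a(q)=\operatorname{diag}(q,q^2)$, shows why two scales are needed. All its tangent families are monotone pencils, so it satisfies the conclusions of Lemma \ref{cycle}. Only Lemma \ref{tangent} excludes it.

\subsubsection*{Friedrichs symmetrisability}
Every strictly hyperbolic system has a symmetriser depending on $\xi$. Rough media detect whether it has a constant one.

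\begin{corollary}
Let $A(\xi)=\sum A_k\xi_k$ have real, simple, nonzero eigenvalues for $\xi\ne0$, and let the $A_k$ have no common non-trivial invariant subspace. Fix $0<\alpha<1$. The system $\p_tu=p(x)\sum A_k\p_ku+f$ is well-posed for every $p\in C^\alpha$ between positive bounds if and only if there is a constant matrix $S>0$ such that all $SA_k$ are Hermitian.
\end{corollary}
\begin{proof}
We apply Theorem \ref{main} to the family $qA(\xi)$, $q>0$. If $S$ exists, take $J=1$, $L=SA$ and $N=qS^{-1}$. Conversely, let the family be of acoustic type. Since $A(\xi)$ is invertible, Definition \ref{defS}(i) shows that the spaces $E_j$ are independent of $\xi$ and invariant. So there is only one block. By \eqref{fact}, $A=NL$ with a constant Hermitian $N$. By \eqref{pos}, $LNL>0$. Hence $N>0$, and $S=N^{-1}$ has the required property.
\end{proof}

\begin{remark}
If one of the conclusions of Lemma \ref{cycle} fails, the threshold can be located more precisely. Let $\varpi$ be a concave modulus of continuity with $\varpi(\theta)/(\theta|\log\theta|)\to\infty$ as $\theta\to0$. In the proof of Proposition \ref{nonexist} we are now in the homogeneous case, with $\Im z_0<0$. Let $\Lambda\to\infty$ and choose instead $R=1/(C_j\log\Lambda)$ and $h=1/(R\Lambda)$. The $C^\varpi$-norm of $\chi_j(p_j-q_0)$ is $O(h/\varpi(1/\Lambda))$ and tends to zero. In place of \eqref{time} we have $t_j\le2k/(C_j|\Im z_0|)$, which is small if the constant $C_j$ is large. The rest of the proof is unchanged and gives non-existence in a medium with modulus $\varpi$.

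This applies to the symmetric system
\[
A(q,\xi)=\begin{pmatrix}q\xi_1&\xi_2/q\\ \xi_2/q&-q\xi_1\end{pmatrix},
\]
for which $K(\zeta,\zeta')K(\zeta',\zeta)=-\frac12$ at $q=1$, $\zeta=(1,0)$, $\zeta'=(0,1)$. So the log-Lipschitz hypothesis in space of \cite{CDFM} is optimal even for time-independent, symmetric, strictly hyperbolic systems with non-vanishing speeds.
\end{remark}

\begin{remark}
Theorem \ref{main} does not cover $n=1$, speeds which pass through zero, or kernels which depend on the material. For systems of acoustic type which do not satisfy the hypothesis of its last assertion, we do not know whether \eqref{jump} is necessary.
\end{remark}

\appendix
\section{Appendix: asymptotic solutions in a medium with two scales}

\begin{proof}[Proof of Lemma \ref{wkb}]
Let $Z=\{\nu\in\Z^\kappa:\sum\nu_a=1\}$. A \emph{profile} is a family $W=(W_\nu)_{\nu\in Z}$ with finitely many nonzero entries, each of which is smooth in $(\sigma,y)$ for $\sigma$ near $0$ and $2\pi$-periodic in $y$. In the homogeneous case the entries are constants. A profile represents the function $\sum W_\nu e^{i\nu\cdot\Phi/h}$.

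The gradients $\nabla\Phi_a=\zeta_a(\sigma\psi(y))$ are periodic in $y$, and multiplication by $e^{i(\Phi_a-\Phi_b)/h}$ shifts the index within $Z$. By the formulas of Taylor and Leibniz, on functions represented by profiles,
\[
P(p_{\sigma,h};1+hz,hD)=\sum_{k<M}h^k\mathcal P_k(z)+O(h^M).
\]
The operators $\mathcal P_k(z)$ map profiles to profiles and are polynomials in $z$. For a fixed profile and bounded $z$, the remainder is uniform in $x$ and $\sigma$, and it keeps its order under $hD$.

The operator $\mathcal P_0$ multiplies $W_\nu$ by $P(q_0+\theta e;1,\sum\nu_a\zeta_a(\theta))$, where $\theta=\sigma\psi(y)$. If $\nu$ is not one of the standard basis vectors $\mathbf e_a$, this matrix is invertible for small $\sigma$, by non-resonance. Only finitely many $\nu$ will occur, so a single bound on $\sigma$, depending on $M$, suffices.

For $U=(U_a)$, let $\mathsf rU$ be the profile with entries $U_ar_a$ at $\mathbf e_a$ and zero elsewhere. For a profile $W$ put $\mathsf lW=(l_aW_{\mathbf e_a})_a$. Then $\mathcal P_0\mathsf r=0$. If $\mathsf lF=0$, the equation $\mathcal P_0W=F$ is solved by a profile, because the matrices at $\nu=\mathbf e_a$ have constant corank one. Moreover,
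\[
e^{-i\Phi_a/h}P(q;1+hz,hD)e^{i\Phi_a/h}=P+h\Big(z\,\p_\tau P+P_\eta D_y-\frac i2\sigma\psi'\dot\beta_aP_{\eta\eta}\Big)+O(h^2)
\]
on functions of $y$, where the symbols on the right are taken at $(q;1,\nabla\Phi_a)$. The ripple contributes $\sum_{b\ne a}\p_{\phi_{ab}}P(q_0+\theta e;1,\zeta_b(\theta))\,r_bU_b$ to the entry of $\mathcal P_1\mathsf rU$ at $\mathbf e_a$. Comparing with \eqref{coupling} and \eqref{T}, we obtain
\begin{equation}\label{reduced}
\mathsf l\,\mathcal P_1(z)\,\mathsf r=z-T_\sigma .
\end{equation}

Since $z_0$ is algebraically simple, the map
\[
(V,z')\mapsto(z_\sigma-T_\sigma)V+z'U_\sigma
\]
is an isomorphism from $\{V\in H^1:V\perp U_0\}\times\C$ onto $L^2$ for small $\sigma$. It depends smoothly on $\sigma$. If the right-hand side is smooth, the differential equation shows that $V$ is smooth in $(\sigma,y)$. In the homogeneous case both function spaces are replaced by $\C^\kappa$.

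We construct $W=\mathsf rU_\sigma+O(h)$ and $z=z_\sigma+O(h)$, polynomial in $h$, by induction on $k\ge1$. The induction hypothesis is that the residual has the form $h^kF+O(h^{k+1})$ with $\mathsf lF=0$. For $k=1$ this holds with $W=\mathsf rU_\sigma$ and $z=z_\sigma$, by \eqref{reduced}.

Suppose that it holds for $k$. Solve $\mathcal P_0W'=F$ and subtract $h^kW'$ from $W$. The residual becomes $h^{k+1}F'+O(h^{k+2})$ for some profile $F'$. Now add $h^k\mathsf rV$ to $W$ and $h^kz'$ to $z$. The residual remains of order $h^{k+1}$, and by \eqref{reduced} the vector $\mathsf lF'$ is changed by $(z_\sigma-T_\sigma)V+z'U_\sigma$. We choose $(V,z')$ so that the new value is zero. This completes the induction. At $k=M$, the function $w$ represented by $W$ has the required properties.
\end{proof}

\end{document}
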